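\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optkz}{\opt_{k,z}}
\newcommand{\etal}{\emph{et al.}}

\title{$k$-Center Clustering with Outliers in Two MPC Rounds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in a metric space of doubling dimension~$d$.
An $(\eps,k,z)$-coreset is a weighted subset of $P$ that can stand in for $P$,
up to relative error~$\eps$, when all but $z$ points are to be covered by $k$
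balls of minimum radius. We give short, self-contained proofs of two theorems
of De~Berg, Biabani and Monemizadeh on such coresets.
\begin{itemize}
\item \textbf{The MPC model.} Their main theorem computes a coreset of size
$O(k/\eps^d+z)$ deterministically in two rounds. We derive it, with a slightly
better memory bound, from one pigeonhole lemma on farthest-first traversals.
No machine solves a clustering problem with outliers or estimates the optimal
radius.
\item \textbf{The streaming model.} We derive their $\Omega(k/\eps^d+z)$ lower
bound for insertion-only streams from two fixed point sets. The bound
therefore holds for offline algorithms as well.
\end{itemize}
\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------------
A few stray points can determine the optimal $k$-center clustering of a data
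set, so it is natural to let a clustering ignore some of its input.
Let $P$ be a set of $n$ points in a metric space $(X,\dist)$, and let $k\geq 1$
and $z\geq 0$ be integers. A solution to the \emph{$k$-center problem with $z$
outliers} consists of $k$ closed balls with a common radius that miss at most
$z$ points of~$P$. For a weighted point set, they may miss a total weight of at
most~$z$. The radius of an optimal solution is written $\optkz(P)$.
Throughout, $X$ has constant \emph{doubling dimension}~$d$: every ball is
contained in a union of at most $2^d$ balls of half its radius.

In the \emph{Massively Parallel Computing (MPC) model}~\cite{KSV}, an adversary
splits $P$ evenly into sets $P_1,\ldots,P_m$ and places $P_i$ on machine~$M_i$.
The machines alternate between local computation and rounds of communication,
in which any machine may send messages to any other. The answer must end up
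on~$M_1$, the \emph{coordinator}; the remaining machines are \emph{workers}.
A point, a distance or a weight occupies one unit of memory.
In the \emph{insertion-only streaming model}, one machine sees the points of
$P$ one after the other. In both models the task is to produce a coreset in the
sense of De~Berg, Biabani and Monemizadeh~\cite{BBM}.

\begin{definition}[$(\eps,k,z)$-coreset]
Let $0<\eps\leq 1$. A subset $P^*\subseteq P$ with positive integer weights is
an \emph{$(\eps,k,z)$-coreset} of $P$ if it has the following two properties.
\begin{enumerate}
\item[(C1)] $|\optkz(P^*)-\optkz(P)|\leq \eps\cdot\optkz(P)$.
\item[(C2)] Whenever $k$ balls with a common radius miss a weight of at most
$z$ in $P^*$, increasing that radius by $\eps\cdot\optkz(P)$ gives balls that
miss at most $z$ points of~$P$.
\end{enumerate}
\end{definition}

\paragraph{The result for the MPC model and its relation to earlier proofs.}
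The main theorem of De~Berg \etal~\cite[Theorem~10]{BBM} states that a coreset
of size $O(k/\eps^d+z)$ can be computed deterministically in two rounds on
$O(\sqrt{n\eps^d/k})$ machines. Each worker uses
\[
O\Bigl(\sqrt{nk/\eps^d}+\sqrt{n\eps^d/k}\cdot\log(z+1)\Bigr)
\]
memory, and the coordinator uses $O(z)$ more. Theorem~\ref{thm:mpc} below is
this statement with $\log(z+1)$ lowered to $\log(1+z\eps^d/k)$.

The proof in~\cite{BBM} first finds a radius and then bounds the number of
points needed at that radius. Each machine runs the $3$-approximation of
Charikar \etal~\cite{CKMN} for $k$-center with outliers, once for each of about
$\log z$ guesses of its number of outliers. The machines extract a common
radius, which is shown to be $O(\optkz(P))$. Each machine then builds a net,
whose size is bounded by way of a local optimum. The coordinator repeats the
construction on a weighted instance. This instance has yet another optimum, so
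a further lemma is needed to compose the errors.

We prescribe the \emph{number} of points instead, and pick them by the
farthest-first traversal of Gonzalez~\cite{Gon}. The size bounds then hold by
construction. The error, at the workers and at the coordinator alike, is
bounded by Lemma~\ref{lem:key}, which applies to every subset of $P$ and refers
only to the global optimum. This removes the algorithm of Charikar \etal\ and
its analysis, the local optima, the nets, and the lemma on composing errors.
There is one price: our algorithm uses the value of~$d$, which is needed
in~\cite{BBM} only to choose the number of machines.

The ingredients are known. Malkomes \etal~\cite{Mal} run $k+z$ steps of the
traversal on each machine. Guha, Li and Zhang~\cite{GLZ} compare $z$ traversal
radii per machine to divide a budget of $O(z)$ points among the machines, and
for the median objective they restrict the shares to a geometric sequence.
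Both papers give constant-factor approximations. Ceccarello, Pietracaprina and
Pucci~\cite{CPP} analyze the traversal in doubling metrics by the pigeonhole
principle. They subdivide $k+z$ clusters, and so each machine sends
$O((k+z)/\eps^d)$ points. Ding \etal~\cite{Ding} subdivide only the $k$ optimal
balls, as we do, and obtain a two-round coreset construction. Theirs is
randomized: it runs a sampling version of the traversal for each guess of the
number of outliers, and its analysis uses martingales. Our rule for dividing
the budget is essentially the one of~\cite{BBM,Ding}, applied to different
radii, and our pattern of communication is that of~\cite{BBM}. What we add is
the observation that one plain traversal per machine, and one more at the
coordinator, already give the full deterministic theorem.

\paragraph{The lower bound for the streaming model.}
De~Berg \etal~\cite[Theorem~11]{BBM} also show that maintaining a coreset of
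total weight at most $n$ in $\Reals^d$ takes $\Omega(k/\eps^d+z)$ space, which
matches their streaming algorithm. For the term $k/\eps^d$, their adversary
waits until a grid point has been discarded and surrounds it with $2d$ new
points. They then compare the two optimal radii, which also requires control
over the weights given to the outliers. We keep the idea of enclosing a missing
grid point by $2d$ balls, but use (C2) in place of (C1). The balls may then be
arbitrarily large, and the standard device of treating large balls as
half-spaces finishes the proof. The other results of~\cite{BBM} are not
revisited here.

%-------------------------------------------------------------------
\section{Farthest-first traversals yield $(\eps,k,z)$-coresets}
%-------------------------------------------------------------------
From now on we abbreviate $\opt:=\optkz(P)$. To obtain a coreset it is enough
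to move every point a short distance and to merge points that land in the same
place. This is Lemma~3 of~\cite{BBM}; we include a proof.

\begin{lemma}\label{lem:move}
Let $\varphi\colon P\to P$ satisfy $\dist(p,\varphi(p))\leq\eps\cdot\opt$ for
all $p\in P$. Then $P^*:=\varphi(P)$, with weights $w(q):=|\varphi^{-1}(q)|$,
is an $(\eps,k,z)$-coreset of~$P$.
\end{lemma}
\begin{proof}
If a ball contains one of $p$ and $\varphi(p)$, then after increasing its
radius by $\eps\cdot\opt$ it contains the other. Moreover, the weight of $P^*$
outside a union of balls is the number of $p\in P$ for which $\varphi(p)$ lies
outside it. So increasing the radius by $\eps\cdot\opt$ turns any solution for
$P^*$ into a solution for $P$, and any solution for $P$ into a solution
for~$P^*$. The first statement is (C2), and the two together give (C1).
\end{proof}

The \emph{farthest-first traversal} of a set $Q$ starts at an arbitrary point
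of $Q$, and then repeatedly selects a point of $Q$ whose distance to the set
selected so far is largest. Let $F(Q,t)$ consist of the first $t$ selected
points, or of all of $Q$ if $|Q|\leq t$, and let
\[
\delta(Q,t):=\max_{q\in Q}\ \dist\bigl(q,F(Q,t)\bigr).
\]
Put $K:=\lceil k(8/\eps)^d\rceil$. For the analysis, fix an optimal solution
for $P$ and let $Z$ be the set of points that it misses, so that $|Z|\leq z$.

\begin{lemma}\label{lem:key}
If $Q\subseteq P$ and $t\geq K+|Q\cap Z|$, then
$\delta(Q,t)\leq\frac{\eps}{2}\cdot\opt$.
\end{lemma}
\begin{proof}
Applying the doubling property $\lceil\log_2(4/\eps)\rceil$ times, we cover the
$k$ optimal balls by at most $K$ balls of radius at most
$\frac{\eps}{4}\cdot\opt$. Together with the points of $Q\cap Z$ as singletons,
this covers $Q$ by at most $t$ sets of diameter at most
$\frac{\eps}{2}\cdot\opt$.

If $|Q|\leq t$, then $\delta(Q,t)=0$. Otherwise two of the first $t+1$ selected
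points lie in the same set. When the later of the two was selected, it was
within distance $\frac{\eps}{2}\cdot\opt$ of its predecessors. It was a
farthest point, so the same held for every point of~$Q$. Those predecessors
all belong to $F(Q,t)$.
\end{proof}

%-------------------------------------------------------------------
\section{An algorithm for the MPC model}
%-------------------------------------------------------------------
By Lemma~\ref{lem:key}, it would suffice for $M_i$ to send $K+|P_i\cap Z|$
points, which is at most $mK+z$ points in total. The machines do not know~$Z$.
They therefore take twice this budget and divide it in the best possible way,
with shares restricted to the set
\[
T:=\{K,\,2K,\,4K,\,\ldots,\,2^LK\},
\qquad\text{where } L:=\lceil\log_2(1+z/K)\rceil .
\]
Algorithm~\ref{alg:mpc} gives the details. All machines see the same numbers
in Round~2, so they choose the same vector.

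\begin{algorithm}[ht]
\caption{Two rounds of farthest-first traversal}\label{alg:mpc}
\textbf{Round 1, on every machine $M_i$:}
\begin{algorithmic}[1]
\State Send the numbers $\delta(P_i,t)$, for $t\in T$, to all machines.
\end{algorithmic}
\textbf{Round 2, on every machine $M_i$:}
\begin{algorithmic}[1]
\State Among all $(t_1,\ldots,t_m)\in T^m$ with $\sum_j t_j\leq 2(mK+z)$, choose
the lexicographically first one that minimizes $\max_j\delta(P_j,t_j)$.
\State Move each point of $P_i$ to a nearest point of $Q_i:=F(P_i,t_i)$.
\State Send the points of $Q_i$ to the coordinator, each weighted by the number
of points moved to it.
\end{algorithmic}
\textbf{On the coordinator:}
\begin{algorithmic}[1]
\State Let $Q:=Q_1\cup\cdots\cup Q_m$ and $P^*:=F(Q,K+z)$.
\State Move each point of $Q$, with its weight, to a nearest point of $P^*$.
Report the weighted set~$P^*$.
\end{algorithmic}
\end{algorithm}

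\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:mpc} reports an $(\eps,k,z)$-coreset of $P$ with at most
$K+z$ points.
\end{lemma}
\begin{proof}
Let $t_i^*$ be the smallest element of $T$ that is at least $K+|P_i\cap Z|$.
It exists because $2^LK\geq K+z$. This rounding costs at most a factor~$2$, so
$\sum_i t_i^*\leq 2(mK+z)$, and $(t_1^*,\ldots,t_m^*)$ is one of the candidates
in Round~2. By Lemma~\ref{lem:key}, the chosen vector satisfies
\[
\max_i\delta(P_i,t_i)\ \leq\ \max_i\delta(P_i,t_i^*)\ \leq\
\tfrac{\eps}{2}\cdot\opt .
\]
Since $Q\subseteq P$, the same lemma gives
$\delta(Q,K+z)\leq\frac{\eps}{2}\cdot\opt$. Thus every point of $P$ reaches
$P^*$ in two moves of length at most $\frac{\eps}{2}\cdot\opt$, and
Lemma~\ref{lem:move} applies.
\end{proof}

Adding up the memory now gives the theorem.

\begin{theorem}[Deterministic two-round algorithm]\label{thm:mpc}
Let $P$ be a set of $n$ points in a metric space of doubling dimension~$d$,
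and let $k\geq1$, $z\geq 0$ and $0<\eps\leq 1$. Suppose that $P$ is split
evenly, but otherwise arbitrarily, over $m=\lceil\sqrt{n\eps^d/k}\,\rceil$
machines. Then an $(\eps,k,z)$-coreset of $P$ of size $O(k/\eps^d+z)$ can be
computed deterministically in two rounds of communication, with
\[
O\Bigl(\sqrt{nk/\eps^d}+\sqrt{n\eps^d/k}\cdot\log\bigl(1+z\eps^d/k\bigr)\Bigr)
\]
memory on each worker and $O(z)$ additional memory on the coordinator.
\end{theorem}
\begin{proof}
If $n\leq k/\eps^d$, there is a single machine and it reports $P$ itself.
Otherwise $m=\Theta(\sqrt{n\eps^d/k})$, so both $n/m$ and $mK$ are
$O(\sqrt{nk/\eps^d})$. Run Algorithm~\ref{alg:mpc}, which is correct by
Lemma~\ref{lem:correct}. Each machine stores its $O(n/m)$ points and the
\[
m\,|T|\ \leq\ 2m+m\log_2\bigl(1+z\eps^d/k\bigr)
\]
numbers from Round~1. Going through the candidate vectors takes $O(m)$ further
space, and a traversal takes space linear in its input. The coordinator also
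receives at most $2(mK+z)$ weighted points. These amounts sum to the stated
bounds, which also bound what each machine sends.
\end{proof}

\paragraph{About the running time.}
The model does not charge for local computation, but the algorithm is easily
made efficient. One traversal of at most $2(K+z)$ steps gives $M_i$ all its
numbers, with $O((K+z)\,n/m)$ distance evaluations. The vector of Round~2 can
be found without enumeration. For each received number~$\rho$, let $t_j$ be the
least $t\in T$ with $\delta(P_j,t)\leq\rho$, and keep the smallest $\rho$ for
which all $t_j$ exist and fit the budget.

%-------------------------------------------------------------------
\section{A lower bound for insertion-only streams}
%-------------------------------------------------------------------
\paragraph{Lower-bound setting.}
As in~\cite{BBM}, an algorithm is charged for the points of the coreset that it
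maintains, and a coreset of $P$ is \emph{weight-restricted} if its total weight
is at most~$|P|$. The range of $\eps$ below contains the range
$\eps\leq 1/(8d)$ treated there.

\begin{theorem}[Lower bound]\label{thm:lb}
Let $k\geq 2d$ and $0<\eps\leq 1/(2\sqrt d)$. There is a finite set
$P\subset\Reals^d$ all of whose weight-restricted $(\eps,k,z)$-coresets have
$\Omega(k/\eps^d+z)$ points. In particular, an insertion-only streaming
algorithm needs $\Omega(k/\eps^d+z)$ space to maintain such a coreset.
\end{theorem}

The theorem follows by taking the set from Lemma~\ref{lem:grid} if
$z\leq k/\eps^d$, and a set as in Lemma~\ref{lem:z} otherwise.

\subsection{The term $k/\eps^d$}
This part needs no restriction on the weights.

\begin{lemma}\label{lem:grid}
Let $k\geq 2d$ and $0<\eps\leq 1/(2\sqrt d)$. There is a finite set
$P\subset\Reals^d$ all of whose $(\eps,k,z)$-coresets have at least
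$k/(8\eps\sqrt d)^d$ points.
\end{lemma}
\begin{proof}
Let $a:=\lfloor k^{1/d}\rfloor$, $s:=\lfloor 1/(2\eps\sqrt d)\rfloor$ and
$G:=\{1,\ldots,as\}^d$. Each rounding loses at most a factor~$2$, so
$|G|\geq k/(8\eps\sqrt d)^d$. For every $g\in G$ choose a cluster $C_g$ of
$z+1$ points at distance less than $1/4$ from~$g$, and let $P$ be the union of
the clusters. The grid $G$ splits into $a^d\leq k$ blocks of $s^d$ points, and
the clusters of one block lie in a cube of side length~$s$. Hence
$\opt\leq s\sqrt d/2$, and so $\eps\cdot\opt\leq 1/4$.

We show that a coreset $P^*$ meets every cluster. Suppose that it avoids $C_g$,
and translate $g$ to the origin. Then every $x\in P^*$ has a coordinate with
$|x_j|>1/2$. Consider the $2d$ balls of radius $R$ centered at
$\pm(R+\frac12)e_j$, where $e_1,\ldots,e_d$ is the standard basis. If
$x_j>1/2$, then for all large~$R$,
\[
\bigl\|x-(R+\tfrac12)e_j\bigr\|^2
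 = R^2-2R\,(x_j-\tfrac12)+\bigl\|x-\tfrac12e_j\bigr\|^2\ \leq\ R^2 ,
\]
and the case $x_j<-1/2$ is symmetric. So for large $R$ these balls cover~$P^*$.
Place the other $k-2d$ balls far away. All $k$ balls are at distance at least
$1/2$ from the origin. After their radius is increased by
$\eps\cdot\opt\leq 1/4$, they still miss all $z+1$ points of~$C_g$,
contradicting~(C2).
\end{proof}

\subsection{The term $z$}
Here we use the argument of~\cite[Section~4.2]{BBM}, which does not need a
stream either.

\begin{lemma}\label{lem:z}
Let $0<\eps<1$ and let $P$ consist of $k+z+1$ distinct points in~$\Reals^d$.
Then every weight-restricted $(\eps,k,z)$-coreset $P^*$ of $P$ contains all
of~$P$.
\end{lemma}
\begin{proof}
Every solution for $P$ has a ball that contains two points, so $\opt>0$.
Suppose that $|P^*|\leq k+z$, and put balls of radius~$0$ on the $k$ heaviest
points of $P^*$, or on all of them if there are fewer. At most $z$ points are
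missed. If these all have weight~$1$, the missed weight is at most~$z$.
Otherwise each of the $k$ covered points has weight at least~$2$, and the
missed weight is at most $(k+z+1)-2k\leq z$. In both cases
$\optkz(P^*)=0$, contradicting~(C1).
\end{proof}

\end{document}
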